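# A short proof of the quasisymmetric extension theorem on the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vellis proved that a quasisymmetric embedding of a relatively connected set $E\subset\mathbb R$ into $\mathbb R^n$ extends to a quasisymmetric embedding of $\mathbb R$ into $\mathbb R^{n+n_0}$, where $n_0$ depends on the data. We give a short, self-contained proof. We first extend the distances $|f(a)-f(b)|$ by an infimum formula, and then read off the extension of $f$ from them. The proof gives $n_0=2$, with distortion independent of $n$.

## 1. Introduction

Let $E\subset\mathbb R$ and let $\eta$ be a homeomorphism of $[0,\infty)$. An injective map $f:E\to\mathbb R^n$ is *$\eta$-quasisymmetric* if
$$
\frac{|f(x)-f(a)|}{|f(x)-f(b)|}\le\eta\left(\frac{|x-a|}{|x-b|}\right)\qquad(x,a,b\in E,\ x\ne b).
$$
Such a map is an embedding. It is *$(C,\alpha,\beta)$-quasisymmetric*, where $C\ge1$ and $0<\alpha\le1\le\beta$, if one can take $\eta(t)=C\max\{t^\alpha,t^\beta\}$.

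The set $E$ is *$M$-relatively connected* if, for all $x\in E$ and $r>0$, the set $E\cap[x-r,x+r]$ equals $\{x\}$, equals $E$, or contains a point at distance at least $r/M$ from $x$. We identify $\mathbb R^n$ with $\mathbb R^n\times\{0\}\subset\mathbb R^{n+k}$.

### Previous results

Vellis [V, Theorem 1.1] proved that if $E$ is $M$-relatively connected, then every $\eta$-quasisymmetric $f:E\to\mathbb R^n$ has an $\eta'$-quasisymmetric extension $\mathbb R\to\mathbb R^{n+n_0}$. There $n_0$ depends on $M,\eta$, and $\eta'$ depends on $M,\eta,n$. This is still the result quoted in the recent discussion of the problem in [HV], and I know of no other proof.

Bi-Lipschitz analogues are due to David and Semmes [DS] and MacManus [Ma]. For $E=\mathbb Z$ and $n=1$, Fujino [F] obtained a quasiconformal extension to the plane. Relative connectedness was introduced by Trotsenko and Väisälä [TV], whose results show that it cannot be dropped.

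### What is new

We give a much shorter proof of Vellis's theorem, in the following stronger form.

**Theorem 1.** *If $E\subset\mathbb R$ is $M$-relatively connected and $f:E\to\mathbb R^n$ is $\eta$-quasisymmetric, then $f$ extends to an $\eta'$-quasisymmetric embedding $F:\mathbb R\to\mathbb R^{n+2}$, where $\eta'$ depends only on $M$ and $\eta$.*

By the elementary Lemma 1 below, this follows from a statement about arbitrary sets.

**Theorem 2.** *For any $E\subset\mathbb R$, every $(C,\alpha,\beta)$-quasisymmetric $f:E\to\mathbb R^n$ extends to a $(C',\alpha,\beta)$-quasisymmetric $F:\mathbb R\to\mathbb R^{n+2}$, where $C'$ depends only on $C,\alpha,\beta$.*

The proof in [V] begins with two preliminary extensions, which make $E$ unbounded and uniformly perfect. It then builds a bridge over each gap of $E$ and parametrizes it by reflecting sequences of points of $E$. Finally, it checks weak quasisymmetry on triples of points, in ten subcases. It also uses a lemma of Semmes [S] and the theorem that weak quasisymmetry implies quasisymmetry [H, Theorem 10.19].

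Here a single formula, (3), replaces the preliminary extensions and the reflections. We estimate only pairs of points, and use no outside results on quasisymmetric maps. The whole proof is in Sections 2–4. Section 5 contains two optional complements.

From [V] we keep the idea of spanning each gap by two segments and sending nearby gaps in different directions. Formula (3) is a multiplicative form of McShane's Lipschitz extension formula [Mc], applied on the space of intervals. Working on that space is in the spirit of the upper sets of [TV].

If $E$ has at most one point, an isometric extension exists. We assume from now on that $E$ has at least two points.

## 2. Extending the distances

The first lemma is due to Trotsenko and Väisälä [TV]. We include the standard chain argument.

**Lemma 1.** *If $E$ is $M$-relatively connected and $f$ is $\eta$-quasisymmetric, then $f$ is $(C,\alpha,\beta)$-quasisymmetric, with $C,\alpha,\beta$ depending only on $M,\eta$.*

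*Proof.* Choose $\lambda\ge2$ with $\eta(1/\lambda)\le1/2$. Put $L=\lambda M$ and $H=\max\{L,\eta(LM)\}$, and define $\alpha,\beta$ by $L^\alpha=2$ and $L^\beta=H$.

Let $x,a,b\in E$ with $r=|x-a|>0$ and $t=|x-b|/r\ge1$. Choose the integer $k$ with $L^k\le t<L^{k+1}$. By relative connectedness there are points $a_0=a,a_1,\dots,a_k\in E$ with $L^jr/M\le|x-a_j|\le L^jr$. (If $j\ge1$ and $L^j=t$, take $a_j=b$.)

The ratios $|x-a_{j+1}|/|x-a_j|$ lie in $[\lambda,LM]$, so the corresponding ratios in the image lie in $[2,H]$. Also $|x-b|/|x-a_k|\in[1,LM]$. Hence
$$
\frac{t^\alpha}{2H}\le\frac{2^k}{\eta(1)}\le\frac{|f(x)-f(b)|}{|f(x)-f(a)|}\le H^{k+1}\le Ht^\beta .
$$
This is the claim with $C=2H$. ∎

Fix $0<\alpha\le1\le\beta$. We write $[a,b]$ for the compact interval with endpoints $a,b$ in either order, $|I|$ for the length of $I$, and $I\vee J$ for the smallest interval containing $I$ and $J$. Let $\mathcal I(E)$ be the set of nondegenerate compact intervals with both endpoints in $E$.

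A *$D$-gauge on $E$* is a function $\varphi:\mathcal I(E)\to(0,\infty)$ such that
$$
D^{-1}\left(\frac{|J|}{|I|}\right)^{\alpha}\le\frac{\varphi(J)}{\varphi(I)}\le D\left(\frac{|J|}{|I|}\right)^{\beta}\qquad\text{whenever } I\subset J. \tag{1}
$$
Applying (1) to $I\subset I\vee J$ and to $J\subset I\vee J$ gives
$$
\varphi(I)\le D^2\,\varphi(J)\,\frac{|I|^\alpha\,|I\vee J|^{\beta-\alpha}}{|J|^\beta}\qquad\text{for all } I,J\in\mathcal I(E). \tag{2}
$$
For a map $f$ on $E$, put $\Delta_f([a,b])=|f(a)-f(b)|$.

**Lemma 2.** *If $f$ is $(C,\alpha,\beta)$-quasisymmetric, then $\Delta_f$ is a $C^2$-gauge. If $\Delta_f$ is a $D$-gauge, then $f$ is $(2^\beta D^2,\alpha,\beta)$-quasisymmetric.*

*Proof.* For nested intervals with a common endpoint, quasisymmetry gives (1) with constant $C$. For $c\le a<b\le d$, apply this twice, to $[a,b]\subset[a,d]\subset[c,d]$.

Conversely, let $I=[x,a]$, $J=[x,b]$ and $t=|I|/|J|$. Then $|I\vee J|\le(1+t)|J|$, so (2) gives
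$$
\Delta_f(I)/\Delta_f(J)\le D^2t^\alpha(1+t)^{\beta-\alpha}\le2^\beta D^2\max\{t^\alpha,t^\beta\}.\qquad∎
$$

**Lemma 3.** *Let $\varphi$ be a $D$-gauge on $E$. Then*
$$
\rho(I)=\inf_{J\in\mathcal I(E)}\ \varphi(J)\,\frac{|I|^\alpha\,|I\vee J|^{\beta-\alpha}}{|J|^\beta} \tag{3}
$$
*is a $1$-gauge on $\mathbb R$, and $D^{-2}\varphi\le\rho\le\varphi$ on $\mathcal I(E)$.*

*Proof.* The bounds on $\mathcal I(E)$ follow from (2) and from the choice $J=I$.

Fix $J$. When $I$ is enlarged, $|I\vee J|$ does not decrease and $|I\vee J|-|I|$ does not increase. Hence $|I\vee J|/|I|$ does not increase. Therefore $\rho(I)/|I|^\alpha$ is nondecreasing in $I$, and $\rho(I)/|I|^\beta$ is nonincreasing.

These two facts give positivity: for $J\in\mathcal I(E)$ we have $\rho(J)>0$, hence $\rho(I\vee J)>0$, hence $\rho(I)>0$. They are then exactly (1) with $D=1$. ∎

## 3. A tent over each gap

Let $f$ be as in Theorem 2. The constants implicit in $\lesssim$ and $\simeq$ depend only on $C,\alpha,\beta$.

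We use only that $\Delta_f$ is a $C^2$-gauge. By (2) with $J$ fixed, $f$ is Hölder continuous on bounded sets, so it extends continuously to $\overline E$. Inequality (2) passes to the limit and shows that $\Delta_f$ stays positive. Thus (1) also passes to the limit, and we may assume that $E$ is closed. A *gap* is a component of $\mathbb R\setminus E$, bounded or not.

Let $\rho$ be given by (3) with $\varphi=\Delta_f$, and set $\rho=0$ on one-point intervals. Then $\rho([p,q])\simeq|f(p)-f(q)|$ for all $p,q\in E$.

**The height.** For $x\in\mathbb R$ put
$$
\delta(x)=\operatorname{dist}(x,E),\qquad B_x=[x-\delta(x),\,x+\delta(x)],\qquad h(x)=\rho(B_x).
$$

**The horizontal part.** Let $p$ be an endpoint of a gap $G$. If $G$ has a second endpoint $q$, put
$$
u_{G,p}=\frac{f(q)-f(p)}{2\rho([p,q])}.
$$
If $G$ is unbounded, let $u_{G,p}$ be any unit vector of $\mathbb R^n$. In both cases $|u_{G,p}|\simeq1$. Define $g:\mathbb R\to\mathbb R^n$ by $g=f$ on $E$ and
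$$
g(x)=f(p)+h(x)\,u_{G,p}\qquad(x\in G,\ p\text{ a point of }E\text{ nearest to }x). \tag{4}
$$
At the midpoint $m$ of a gap $(p,q)$ we have $B_m=[p,q]$, so both choices of nearest point give $g(m)=\frac12(f(p)+f(q))$.

**The target gauge.** For $I=[x,y]$ with $x<y$, put
$$
I^*=[x-\delta(x),\,y+\delta(y)],\qquad \sigma(I)=\frac{|I|}{|I^*|}\,\rho(I^*).
$$
The functions $x\pm\delta(x)$ are nondecreasing and $2$-Lipschitz. In particular, $I^*=B_x\vee B_y$.

**Lemma 4.** *The function $\sigma$ is a $2^\beta$-gauge on $\mathbb R$.*

*Proof.* Let $I\subset J$, $t=|J|/|I|$ and $s=|J^*|/|I^*|$. We have $I^*\subset J^*$ and $|J^*|\le|I^*|+2(|J|-|I|)$, so $1\le s\le2t$. Since $\rho$ is a $1$-gauge, $\sigma(J)/\sigma(I)$ lies between $ts^{\alpha-1}\ge t^\alpha/2$ and $ts^{\beta-1}\le2^\beta t^\beta$. ∎

By Lemmas 2 and 4, it suffices to find an extension $F$ with $\Delta_F\simeq\sigma$.

**Lemma 5.** *Let $x<y$ and $I=[x,y]$.*

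*(a) If $x,y$ lie in the same gap, then $|h(x)-h(y)|\lesssim|g(x)-g(y)|\simeq\sigma(I)$.*

*(b) Otherwise, $\rho(I^*)\le2\sigma(I)$ and $|g(x)-g(y)|+h(x)+h(y)\simeq\sigma(I)$.*

*Proof.* (a) Suppose first that $x,y$ have a common nearest point $p\in E$. Then $B_x$ and $B_y$ are nested, with common endpoint $p$. The larger is $I^*$, and the smaller has length $\tau|I^*|$, where $1-\tau=2|I|/|I^*|$. Since $\rho$ is a $1$-gauge, Bernoulli's inequality gives
$$
\alpha(1-\tau)\le1-\tau^\alpha\le\frac{|h(x)-h(y)|}{\rho(I^*)}\le1-\tau^\beta\le\beta(1-\tau).
$$
By (4), $|g(x)-g(y)|\simeq|h(x)-h(y)|\simeq\sigma(I)$.

If there is no common nearest point, the gap is a bounded interval $G=(p,q)$ whose midpoint $m$ satisfies $x<m<y$. Since $u_{G,q}=-u_{G,p}$, the vectors
$$
g(m)-g(x)=(h(m)-h(x))\,u_{G,p},\qquad g(y)-g(m)=(h(m)-h(y))\,u_{G,p}
$$
point in the same direction, so their lengths add. Also $\sigma(I)=\sigma([x,m])+\sigma([m,y])$, because $I^*=[x,m]^*=[m,y]^*=[p,q]$. Now add the estimates already proved for $[x,m]$ and $[m,y]$.

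(b) Here $I$ meets $E$, so $\delta(x)+\delta(y)\le|I|$. Thus $|I^*|\le2|I|$ and $\sigma(I)\le\rho(I^*)\le2\sigma(I)$.

Let $p\in B_x$ and $q\in B_y$ be points of $E$ nearest to $x$ and $y$. The intervals $B_x$, $[p,q]$, $B_y$ have union $I^*$, so one of them has length at least $|I^*|/3$. By (1),
$$
\rho(I^*)\simeq h(x)+\rho([p,q])+h(y)\simeq h(x)+|f(p)-f(q)|+h(y).
$$
By (4), $|g(x)-f(p)|\lesssim h(x)$ and $|g(y)-f(q)|\lesssim h(y)$. So we may replace $|f(p)-f(q)|$ by $|g(x)-g(y)|$ in the last sum. ∎

## 4. Proof of Theorems 1 and 2

Give each gap $G$ a unit vector $v_G\in\mathbb R^2$, to be chosen below, and define
$$
F(x)=\big(g(x),\,h(x)\,v_G\big)\quad(x\in G),\qquad F(x)=(f(x),0)\quad(x\in E).
$$
We must show that $|F(x)-F(y)|\simeq\sigma(I)$ for every $I=[x,y]$ with $x\ne y$. If $x,y$ lie in the same gap, this is Lemma 5(a).

Assume that they do not, and put $\mu=\min\{h(x),h(y)\}$. Then $h(x)+h(y)=|h(x)-h(y)|+2\mu$, and both $|g(x)-g(y)|$ and $|h(x)-h(y)|$ are at most $|F(x)-F(y)|$. So Lemma 5(b) gives
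$$
|F(x)-F(y)|\lesssim\sigma(I)\le A\big(|F(x)-F(y)|+\mu\big), \tag{5}
$$
where $A=A(C,\alpha,\beta)$ does not depend on the vectors $v_G$. It remains to remove the term $\mu$.

**Choice of the vectors.** Let $K=\lceil(4A)^{1/\alpha}\rceil$ and $N=2K+3$. Call two distinct gaps $G,G'$ *neighbours* if
$$
\operatorname{dist}(G,G')\le K\min\{|G|,|G'|\},
$$
where unbounded gaps have infinite length.

Each gap $G$ has at most $2K+2$ neighbours that are at least as long as $G$. Indeed, if $G=(p,q)$ is bounded, those to its right have left endpoints in $[q,q+K|G|]$, spaced at least $|G|$ apart. So there are at most $K+1$ of them, and likewise on the left. If $G$ is unbounded, at most one other gap is as long.

Hence any finite family of gaps can be coloured greedily, longest first, with $N$ colours so that neighbours get different colours. There are countably many gaps, so a diagonal argument gives such a colouring of all of them. Use the $N$-th roots of unity in $\mathbb R^2=\mathbb C$ as colours, and let $v_G$ be the colour of $G$. Then $|v_G-v_{G'}|\ge4/N$ for neighbours.

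**Removing $\mu$.** Suppose that $x$ and $y$ lie in neighbouring gaps. For unit vectors $v,v'$ we have
$$
|sv-tv'|^2=(s-t)^2+st\,|v-v'|^2 .
$$
Therefore $|F(x)-F(y)|\ge4\mu/N$, and (5) gives $\sigma(I)\lesssim|F(x)-F(y)|$.

In all other cases $A\mu\le\sigma(I)/2$. This is clear if $x$ or $y$ lies in $E$, since then $\mu=0$. Otherwise $x\in G$ and $y\in G'$ for gaps that are not neighbours, say with $|G|\le|G'|$. Then $|B_x|\le|G|<|I|/K\le|I^*|/K$, so
$$
\mu\le\rho(B_x)\le K^{-\alpha}\rho(I^*)\le2K^{-\alpha}\sigma(I)\le\frac{\sigma(I)}{2A}.
$$
Now (5) gives $\sigma(I)\le2A\,|F(x)-F(y)|$.

Thus $\Delta_F\simeq\sigma$. By Lemmas 4 and 2, $F$ is $(C',\alpha,\beta)$-quasisymmetric with $C'=C'(C,\alpha,\beta)$. This proves Theorem 2, and Theorem 1 follows by Lemma 1. ∎

## 5. Two complements

This section is not needed for the theorems above. The first complement, combined with Lemma 1, recovers the extension half of Vellis's second theorem [V, Theorem 1.2]. The other half is deduced in [V] from [TV].

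**Proposition 1.** *In Theorem 2, if $n=1$ and $f$ is monotone, then $f$ extends to a $(C',\alpha,\beta)$-quasisymmetric homeomorphism of $\mathbb R$.*

*Proof.* We may assume that $f$ is increasing. Take $u_{G,p}=1$ if $G=(p,\infty)$ and $u_{G,p}=-1$ if $G=(-\infty,p)$. For $x$ in a bounded gap with nearer endpoint $p$ and other endpoint $q$, the point $g(x)$ lies between $f(p)$ and $\frac12(f(p)+f(q))$. It follows from (4) that, for all $x\in\mathbb R$ and $e\in E$, the number $g(x)-f(e)$ has the sign of $x-e$ and satisfies $|g(x)-f(e)|\gtrsim h(x)$.

So if $x\le e\le y$ for some $e\in E$, then $g(y)-g(x)\gtrsim h(x)+h(y)$. Lemma 5 now gives $\Delta_g\simeq\sigma$. Thus $g$ is a quasisymmetric embedding of $\mathbb R$ into $\mathbb R$. It is onto, because (1) forces $|g(x)|\to\infty$ as $x\to\pm\infty$. ∎

**Proposition 2.** *If $n\ge2$, then Theorems 1 and 2 hold with $\mathbb R^{n+1}$ in place of $\mathbb R^{n+2}$.*

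*Proof.* We shear the tents instead of rotating them. Let $\mathbb D$ be the closed unit disc of $\mathbb R^2\subset\mathbb R^n$. For vectors $w_G\in\mathbb D$, put $F=(f,0)$ on $E$ and
$$
F(x)=\big(g(x)+h(x)\,w_G,\ h(x)\big)\qquad(x\in G).
$$
The shear $(z,t)\mapsto(z+tw_G,t)$ is $2$-bi-Lipschitz, so Lemma 5(a) again handles pairs in one gap. For other pairs, Lemma 5(b) again gives (5), with a constant $A$ independent of the $w_G$. Define $K$ and neighbours using this $A$. As in Section 4, it suffices to arrange that $\mu\lesssim|F(x)-F(y)|$ whenever $x\in G$ and $y\in G'$ lie in neighbouring gaps.

Let $p,q\in E$ be nearest to $x,y$, and put $U=u_{G,p}+w_G$ and $U'=u_{G',q}+w_{G'}$. The first component of $F(x)-F(y)$ is
$$
f(p)-f(q)+h(x)(U-U')+(h(x)-h(y))\,U'.
$$
The last term has norm $\lesssim|F(x)-F(y)|$. So it is enough to have
$$
\operatorname{dist}\big(U-U',\ \mathbb R\,(f(p)-f(q))\big)\ge\varepsilon:=\frac1{16(K+1)} \tag{6}
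$$
for all neighbours $G,G'$ and all endpoints $p$ of $G$ and $q$ of $G'$. This condition is symmetric in $G$ and $G'$.

For a finite family of gaps, choose the $w_G$ longest gap first. At each step, (6) asks $w_G$ to avoid the open $\varepsilon$-neighbourhoods of at most $4(2K+2)$ lines or points. Each neighbourhood meets $\mathbb D$ inside a strip of width $2\varepsilon$, hence in area at most $4\varepsilon$. The total excluded area is at most $2<\pi$, so a choice exists. Since $\mathbb D$ is compact and (6) is a closed condition, a diagonal argument gives a choice for all gaps. ∎
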